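\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,p}_0}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{The S-shaped bifurcation curve and the dual cusp for a $p$-Laplacian equation with three powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta_pu=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1}$, where $1<q<\alpha<p<\gamma<p^*$. Carvalho, Il'yasov and Santos found three solutions for some parameters, and conjectured that the bifurcation curve is S-shaped with a dual cusp. We prove this conjecture in dimension one for all exponents. In every dimension $N\ge2$, again for all exponents, we construct domains in which it fails. Two parts of it remain true in every smooth bounded domain. The set of parameters admitting a nonzero stable solution is bounded, and there are three ordered solutions on the whole of this set, which is strictly larger than the range known before.
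\end{abstract}
\end{frontmatter}

\section{Introduction}

In a bounded domain $\Omega\subset\R^N$, $N\ge1$, with smooth boundary, consider the problem
\begin{equation}\label{p}
\left\{
\begin{aligned}
-&\Delta_pu=f(u):=u^{\gamma-1}+\mu u^{\alpha-1}-\lambda u^{q-1}&&\text{in }\Omega,\\
&u\ge0,\quad u\not\equiv0&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Throughout, $\lambda>0$, $\mu\in\R$ and $1<q<\alpha<p<\gamma<p^*$, where $p^*$ is the critical Sobolev exponent ($p^*=\infty$ for $p\ge N$). Solutions are the nonzero nonnegative critical points in $\W=\W(\Omega)$ of
$$
\Phi(u)=\Phi_{\lambda,\mu}(u)=\frac1p\int|\nabla u|^p-\int F(|u|),\qquad F(t)=\int_0^tf .
$$
As in \cite{CIS}, a solution is called \emph{stable} if it is a local minimizer of $\Phi$ in $\W$, and \emph{unstable} otherwise. Put
$$
\Sigma=\{(\lambda,\mu)\in(0,\infty)\times\R:\ \eqref{p}\text{ has a stable solution}\}.
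$$

Carvalho, Il'yasov and Santos \cite{CIS0,CIS} studied \eqref{p} by the method of nonlinear Rayleigh quotients \cite{Il}, applied to
$$
\mathcal R^n_\lambda(u)=\frac{\int(|\nabla u|^p+\lambda|u|^q-|u|^\gamma)}{\int|u|^\alpha},\qquad
\mathcal R^e_\lambda(u)=\frac{\alpha\,\Phi_{\lambda,0}(u)}{\int|u|^\alpha}.
$$
Let $\lambda^e$ be the largest $\lambda$ for which $t\mapsto\mathcal R^e_\lambda(tu)$, $t>0$, has a critical point for every $u\ne0$. For $0<\lambda\le\lambda^e$, let $\mu^{e,+}_\lambda$ and $\mu^{e,-}_\lambda$ be the infima over $u\ne0$ of the values of this function at its first and at its last critical point. Define $\lambda^n$ and $\mu^{n,\pm}_\lambda$ in the same way from $\mathcal R^n_\lambda$. By \cite[Lemma 1.1]{CIS}, we have $0<\lambda^e<\lambda^n$, and $\mu^{e,+}_\lambda<\mu^{e,-}_\lambda<\mu^{n,-}_\lambda$ for $\lambda<\lambda^e$. The main multiplicity result \cite[Theorem 1.4]{CIS} gives one stable and two unstable solutions when
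\begin{equation}\label{old}
0<\lambda<\lambda^e,\qquad \mu^{e,-}_\lambda\le\mu<\mu^{n,-}_\lambda .
\end{equation}
The authors conjecture that these solutions lie on an S-shaped curve with two turning points, and that $\Sigma$ is a cusp-shaped region. This configuration, with the stable state in the middle, is known as the dual cusp catastrophe.

Exact diagrams are known in one dimension for two powers: see S\'anchez and Ubilla \cite{SU} for the concave--convex case $\lambda=0$, and D\'iaz, Hern\'andez and Mancebo \cite{DHM} for problems with strong absorption. Exactly S-shaped curves were obtained, for example, in \cite{HW,KL}, for smooth nonlinearities that are positive near zero and have a different order of convexity and concavity. Other combinations of three powers are treated variationally in \cite{BDH,Lub}, and a recent minimax method for locating turning points is given in \cite{Il26}. We know of no earlier exact count for \eqref{p}, and of no earlier upper bound for $\Sigma$.

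Our first theorem has the same hypotheses as \cite{CIS}.

\begin{thm}\label{thm1}
Let $\Omega\subset\R^N$ be any smooth bounded domain.
\begin{description}
\item[$(1^o)$] For every $(\lambda,\mu)\in\Sigma$ and every stable solution $u^2$, there are unstable solutions $u^1,u^3$ with $u^1\le u^2\le u^3$. Thus \eqref{p} has three distinct solutions on the whole of $\Sigma$.
\item[$(2^o)$] The interior of $\Sigma$ contains $\{0<\lambda\le\lambda^e,\ \mu^{e,+}_\lambda\le\mu\le\mu^{n,-}_\lambda\}$. In particular, $\Sigma$ contains points with $\lambda>\lambda^e$.
\item[$(3^o)$] $\Sigma$ is bounded. More precisely, there is $K>0$ such that
$$K^{-1}\lambda^{\frac{p-\alpha}{p-q}}\le\mu\le K\quad\text{for all }(\lambda,\mu)\in\Sigma.$$
\end{description}
\end{thm}

For $\Omega=(-L,L)$, call a solution \emph{bell-shaped} if it is even and nonincreasing on $[0,L]$. Every positive solution is bell-shaped. Any solution that is not bell-shaped is a sum of one or more non-overlapping translates of a compactly supported bell-shaped solution (see Section \ref{sec1D}). The next theorem therefore describes all solutions.

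\begin{thm}\label{thm2}
Let $\Omega=(-L,L)$. For all $\lambda,\rho>0$ there is exactly one $\mu=M_\lambda(\rho)$ for which \eqref{p} has a bell-shaped solution with maximum $\rho$, and that solution is unique. The function $M_\lambda$ is continuous, $M_\lambda(0+)=+\infty$ and $M_\lambda(+\infty)=-\infty$. There exist $\lambda^c>\lambda^e$ and increasing analytic functions $0<\mu^*_\lambda<\mu^{**}_\lambda$ of $\lambda\in(0,\lambda^c)$ with the following properties.
\begin{description}
\item[$(1^o)$] If $\lambda\ge\lambda^c$, then $M_\lambda$ is strictly decreasing. If $\lambda<\lambda^c$, then $M_\lambda$ strictly decreases to $\mu^*_\lambda$, strictly increases to $\mu^{**}_\lambda$, and then strictly decreases. Thus the number of bell-shaped solutions is three for $\mu^*_\lambda<\mu<\mu^{**}_\lambda$, two for $\mu\in\{\mu^*_\lambda,\mu^{**}_\lambda\}$, and one for all other $(\lambda,\mu)$.
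\item[$(2^o)$] The two curves meet in a cusp. As $\lambda\uparrow\lambda^c$ they have a common finite limit, and $\mu^{**}_\lambda-\mu^*_\lambda\sim c\,(\lambda^c-\lambda)^{3/2}$ with $c>0$.
\item[$(3^o)$] $\Sigma=\{0<\lambda<\lambda^c,\ \mu^*_\lambda<\mu<\mu^{**}_\lambda\}$. On $\Sigma$, the only stable solution is the middle one of the three bell-shaped solutions $u^1,u^2,u^3$, listed by increasing maximum.
\item[$(4^o)$] The solutions $u^2,u^3$ are positive. The solution $u^1$ is positive if $\mu$ is close to $\mu^*_\lambda$. It has compact support in $\Omega$ if $\mu\ge K\lambda^{\frac{p-\alpha}{p-q}}$, where $K$ depends only on $L$ and the exponents.
\end{description}
\end{thm}

The restriction to $N=1$ cannot be removed.

\begin{thm}\label{thm3}
\begin{description}
\item[$(1^o)$] Let $N\ge2$. For all exponents as above, all $\lambda>0$ and all $l\in\mathbb N$, there is a smooth bounded domain, diffeomorphic to a ball, for which $\{\mu:(\lambda,\mu)\in\Sigma\}$ has at least $l$ connected components.
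\item[$(2^o)$] Let $p=N=2$, $1<q<\alpha<2$ and $\mu=1$. There are a disc and $\lambda>0$ such that \eqref{p} has at least five radial nonincreasing solutions for all large $\gamma$.
\end{description}
\end{thm}

\begin{rem}\rm
The solutions in \cite[Theorem 1.4]{CIS} are stated to be positive. The Harnack inequality used there does not apply to the term $-\lambda u^{q-1}$, and ``positive'' has to be replaced by ``nonnegative and nonzero''. Indeed, $\mu^{e,-}_\lambda\ge\inf_u\max_t\mathcal R^e_0(tu)>0$. So Theorem \ref{thm2} shows that, for $N=1$ and small $\lambda$, there are exactly two positive solutions throughout the range \eqref{old}. Three positive solutions do occur for every $\lambda<\lambda^c$, near the lower turning point.
\end{rem}

\begin{rem}\rm
We do not know whether $\Sigma$ is a single cusp-shaped region when $N\ge2$ and $\Omega$ is a ball or a convex domain.
\end{rem}

\section{Preliminaries}

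We write $\|u\|=(\int|\nabla u|^p)^{1/p}$, and $\|u\|_r$ for the norm of $L^r$. The letter $K$ denotes positive constants that may change from line to line. Each of $f$ and $F$ has exactly one positive zero, where it changes from negative to positive. Since $\lambda>0$,
\begin{equation}\label{zero}
f(t)\le Kt^{\gamma-1}\ \ (t\ge0),\qquad \Phi(u)\ge\tfrac1p\|u\|^p-K\|u\|_\gamma^\gamma,
\end{equation}
with $K=K(\lambda,\mu)$. The functional $\Phi$ satisfies the Palais--Smale condition \cite[Section 6]{CIS}. Solutions are bounded, by Moser iteration, and their gradients are H\"older continuous up to the boundary \cite{Lieb}.

\begin{lem}\label{well}
Let $O\subset\W\setminus\{0\}$ be bounded, open and invariant under $u\mapsto|u|$. If $\inf_O\Phi_{\lambda,\mu}<\inf_{\partial O}\Phi_{\lambda,\mu}$, then $(\lambda,\mu)$ is an interior point of $\Sigma$.
\end{lem}
\begin{proof}
Ekeland's principle on $\overline O$ and the Palais--Smale condition give a minimizer $u\in O$, and $|u|$ is a stable solution. Since $O$ is bounded, the hypothesis persists under small changes of $(\lambda,\mu)$.
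\end{proof}

The following is a variant of results of Pucci and Serrin \cite{PS}.

\begin{lem}\label{MP}
Let $J\in C^1(\W)$ satisfy the Palais--Smale condition, and let $w$ be a local minimizer of $J$. Let $c$ be the infimum, over paths from a point $e$ to $w$, of the maximum of $J$ on the path. If $J(e)<c$, then $J$ has a critical point at level $c$ which is not a local minimizer.
\end{lem}
\begin{proof}
Suppose that the compact, possibly empty, set $\mathcal K$ of critical points at level $c$ consists of local minimizers. Then $J\ge c$ on the closed $2\delta$-neighbourhood of $\mathcal K$ for some $\delta>0$, so $e$ lies outside it. The infimum of $J$ over $\{\operatorname{dist}(\cdot,\mathcal K)=\delta\}$ exceeds $c$. Otherwise Ekeland's principle would give a Palais--Smale sequence at level $c$ staying away from $\mathcal K$. Hence almost optimal paths avoid the $\delta$-neighbourhood of $\mathcal K$. In particular $w\notin\mathcal K$, so $J(w)<c$. The deformation lemma now moves such a path below the level $c$ with its endpoints fixed, a contradiction.
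\end{proof}

A solution $u$ is positive and smooth in $U=\{x\in\Omega:\nabla u\ne0\}$. For $\varphi\in\R u+C^1_c(U)$, the second derivative of $t\mapsto\Phi(u+t\varphi)$ at $0$ exists and equals
$$
Q_u(\varphi)=\int_U\mathbf a(\nabla u)\nabla\varphi\cdot\nabla\varphi-\int_{\{u>0\}}f'(u)\varphi^2,
$$
where $\mathbf a(z)=|z|^{p-2}I+(p-2)|z|^{p-4}z\otimes z$. We call $u$ \emph{semistable} if $Q_u\ge0$ on this space. Stable solutions are semistable.

\begin{lem}\label{lower}
If $u$ is a semistable solution, then
$$\|u\|^p\le K\mu\|u\|_\alpha^\alpha\quad\text{and}\quad\lambda^{\frac{p-\alpha}{p-q}}\le K\mu,$$
where $K$ depends only on $N$, the exponents and the radius of a ball containing $\Omega$.
\end{lem}
\begin{proof}
Since $\|u\|^p=\int uf(u)$, the inequality $Q_u(u)\ge0$ reads
\begin{equation}\label{Qu}
Q_u(u)=(p-\alpha)\mu\|u\|_\alpha^\alpha-(p-q)\lambda\|u\|_q^q-(\gamma-p)\|u\|_\gamma^\gamma\ge0 .
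\end{equation}
Thus $\lambda\|u\|_q^q$, $\|u\|_\gamma^\gamma$, $\|u\|^p$ and, by Poincar\'e's inequality, $\|u\|_p^p$ are at most $K\mu\|u\|_\alpha^\alpha$. With $\sigma=\frac{p-\alpha}{p-q}$, H\"older's inequality gives
$\|u\|_\alpha^\alpha\le\|u\|_q^{q\sigma}\|u\|_p^{p(1-\sigma)}\le K\lambda^{-\sigma}\mu\|u\|_\alpha^\alpha$.
\end{proof}

Finally, we collect some known Liouville theorems.

\begin{lem}\label{Liou}
Let $D$ be $\R^N$ or a half-space. The problem $-\Delta_pv=v^{\gamma-1}$ in $D$, $v=0$ on $\partial D$, has no positive solution which attains its maximum and has a bounded, H\"older continuous gradient.
\end{lem}

For $N=1$ this follows from concavity. In $\R^N$ there is no positive solution at all when $p<\gamma<p^*$ \cite{SZ}. The same holds in a half-space if $p<N$ \cite{Zou}. If $p\ge2$, a positive solution in a half-space with bounded gradient is strictly increasing in the normal direction; see \cite{FMS1} for $p=2$ and \cite[Theorem 1.1]{FMS2} for $p>2$.

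\section{Proof of $(1^o)$ and $(2^o)$, Theorem \ref{thm1}}

\noindent\emph{Proof of $(1^o)$.} We truncate at the local minimizer, as in \cite{ABC}. Let $(\underline u,\overline u)$ be either $(0,u^2)$ or $(u^2,+\infty)$. Put $\pi v=\min\{\max\{v,\underline u\},\overline u\}$ and
$$
J(v)=\frac1p\|v\|^p-\int\big[F(\pi v)+f(\pi v)(v-\pi v)\big].
$$
Then $DJ(v)=-\Delta_pv-f(\pi v)$, and
$$\gamma J(v)-DJ(v)v\ge(\gamma/p-1)\|v\|^p-K(1+\|v\|^\alpha).$$
So Palais--Smale sequences are bounded, and $J$ satisfies the Palais--Smale condition by the $(S_+)$ property of $-\Delta_p$.

Both $0$ and $u^2$ satisfy the equation. Testing with $(v-\overline u)_+$ and $(\underline u-v)_+$ therefore shows that every critical point $v$ of $J$ satisfies $v=\pi v$, and so is a critical point of $\Phi$. For the same reason, the convexity of $|\cdot|^p$ gives
$$
J(v)\ge J(\pi v)=\Phi(\pi v)\quad\text{for all }v\in\W.
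$$
The map $\pi$ is continuous in $\W$. Hence every local minimizer of $\Phi$ lying between $\underline u$ and $\overline u$ is a local minimizer of $J$.

Apply Lemma \ref{MP} with $w=u^2$. In the first case take $e=0$; then $c>0$, because $J(v)\ge\frac1p\|v\|^p-K\|v\|^\gamma$ by \eqref{zero}. In the second case take $e=tu^2$, with $t$ so large that $J(e)<J(u^2)$. We obtain critical points $0\le u^1\le u^2\le u^3$ of $\Phi$ such that $u^1,u^3$ are not local minimizers. In particular they differ from $0$ and from $u^2$. \qed

\medskip
\noindent\emph{Proof of $(2^o)$.} Let $0<\lambda\le\lambda^e$ and $\mu^{e,+}_\lambda\le\mu\le\mu^{n,-}_\lambda$, and write $\mathcal R=\mathcal R^n_\lambda$. We have
\begin{equation}\label{fib}
\frac d{dt}\Phi(tu)=t^{\alpha-1}\|u\|_\alpha^\alpha\,(\mathcal R(tu)-\mu),
\end{equation}
and $\frac d{dt}\mathcal R(tu)$ has the sign of $H(tu)$, where
$$
H(u)=(p-\alpha)\|u\|^p-(\alpha-q)\lambda\|u\|_q^q-(\gamma-\alpha)\|u\|_\gamma^\gamma .
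$$
The function $t^{-q}H(tu)$ first increases and then decreases. As $\lambda<\lambda^n$, it has two simple zeros $t^+(u)<t^-(u)$. Put
$$\mathcal B=\{u\ne0:t^-(u)=1\},\qquad\mathcal W=\{u\ne0:t^-(u)>1\}.$$
Then $\mathcal B$ is a $C^1$ hypersurface transversal to the rays, and $\inf_{\mathcal B}\mathcal R=\mu^{n,-}_\lambda$. On $\mathcal B$ the inequality $DH(u)u<0$ gives $\|u\|^p\le K\|u\|_\gamma^\gamma$, so $\|u\|_\gamma$ is bounded away from zero there. On $\mathcal W\cup\mathcal B$ we have $\|u\|_\gamma^\gamma\le\|u\|^p$. Hence $\Phi_{\lambda,\nu}$ is coercive on this set for every $\nu$.

\emph{Step 1: $\Phi$ attains its infimum on $\mathcal B$.} Take a minimizing sequence with $u_j\rightharpoonup u\ne0$ and $\|u_j\|$ convergent. Put $\phi(t)=\lim\Phi(tu_j)$, $\varrho(t)=\lim\mathcal R(tu_j)$ and $t_0=t^-(u)$. The set $\{\varrho'\ge0\}$ is an interval with right endpoint $1$. Since $\lim\|u_j\|\ge\|u\|$, this interval contains $t_0$, and $\varrho(t_0)\ge\mathcal R(t_0u)\ge\mu$. Thus $\varrho\ge\mu$ on $[t_0,1]$, and \eqref{fib} gives $\Phi(t_0u)\le\phi(t_0)\le\phi(1)$. So $w=t_0u\in\mathcal B$ is a minimizer.

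\emph{Step 2: $\mathcal R(w)>\mu$.} An argument of this kind is used in \cite{SM} to pass a Nehari extremal value. If $\mathcal R(w)=\mu$, then $w$ minimizes both $\Phi$ and $\mathcal R$ on $\mathcal B$, and both have zero derivative along the ray through $w$. Hence $D\Phi(w)=D\mathcal R(w)=0$. Eliminating $\Delta_pw$, we get
$$
(p-q)\lambda|w|^{q-1}-(p-\alpha)\mu|w|^{\alpha-1}+(\gamma-p)|w|^{\gamma-1}=0\quad\text{a.e.}
$$
So $w\in\W$ takes finitely many values and must vanish, a contradiction. By \eqref{fib}, it follows that
\begin{equation}\label{below}
\Phi(tw)<\inf_{\mathcal B}\Phi\quad\text{for }t<1\text{ close to }1 .
\end{equation}

\emph{Step 3.} Let $t^e(u)$ be the first critical point of $\mathcal R^e_\lambda(tu)$. The second derivative is nonnegative there. The identity $\mathcal R(tu)=\mathcal R^e_\lambda(tu)+\frac t\alpha\frac d{dt}\mathcal R^e_\lambda(tu)$ then gives $t^+(u)\le t^e(u)\le t^-(u)$. It also gives $\mu^{e,+}_\lambda\le\mu^{n,-}_\lambda$, so our range of $\mu$ is nonempty for $\lambda=\lambda^e$ too.

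Thus there are $v_j\in\mathcal W\cup\mathcal B$ with $\mathcal R^e_\lambda(v_j)\to\mu^{e,+}_\lambda\le\mu$. For large $j$ we have $\Phi_{\lambda,\mu+1}(v_j)<0$. By coercivity and \eqref{zero}, $\|v_j\|$ is bounded and bounded away from zero. Hence $\limsup\Phi(v_j)\le0$.

Let $O=\{u\in\mathcal W:r<\|u\|<R\}$, with $r$ small and $R$ large. Then $\inf_O\Phi\le0$, and $\inf_O\Phi<\inf_{\mathcal B}\Phi$ by \eqref{below}. On the two spherical parts of $\partial O$ the infimum of $\Phi$ is positive. Lemma \ref{well} completes the proof. \qed

\section{Proof of $(3^o)$, Theorem \ref{thm1}}

By Lemma \ref{lower}, it suffices to prove the following.

\begin{prop}\label{bounded}
There is $\bar\mu=\bar\mu(\Omega)$ such that \eqref{p} has no semistable solution for any $\lambda>0$ and $\mu\ge\bar\mu$.
\end{prop}

The test function below is a smoothed form of the function $|\nabla u|$ of Sternberg and Zumbrun \cite{StZ}, with the boundary correction of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}.

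\begin{proof}
Suppose that there are semistable solutions $u$ along a sequence of parameters with $\mu\to\infty$. We omit the index of the sequence. Let $\rho=u(x_0)=\max u$ and $\varepsilon^{-p}=\rho^{\gamma-p}+\mu\rho^{\alpha-p}$. Then $\varepsilon\to0$. The function $v(y)=u(x_0+\varepsilon y)/\rho$ is a semistable solution of the Dirichlet problem in $\Omega_\varepsilon=(\Omega-x_0)/\varepsilon$ for
$$
-\Delta_pv=g(v):=Cv^{\gamma-1}+Bv^{\alpha-1}-Av^{q-1},\qquad 0\le v\le v(0)=1,
$$
where $A,B,C>0$ and $B+C=1$. Since $\int vg(v)>0$, we have $A<1$. By the local estimates of \cite{Lieb}, the gradients $\nabla v$ are uniformly bounded and uniformly H\"older continuous up to the boundary. We extend $v$ by zero.

\emph{Step 1: $A\ge A_0>0$.} Otherwise a subsequence converges to a solution of $-\Delta_pv=Cv^{\gamma-1}+Bv^{\alpha-1}$ with $\max v=1$, either in $\R^N$ or in a half-space with zero boundary values. It is positive by the strong maximum principle. If $B=0$, this contradicts Lemma \ref{Liou}. If $B>0$, then $-\Delta_pv\ge Bv^{p-1}$. By Picone's inequality, the first Dirichlet eigenvalue of arbitrarily large balls is then at least $B$, which is false.

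On $(0,1]$ we have
\begin{equation}\label{gprime}
tg'(t)\ge(q-1)g(t)+(\alpha-q)t^{\gamma-1}.
\end{equation}
Let $\zeta\in(0,1)$ be the positive zero of $g$. By Step 1 and \eqref{gprime}, uniformly along the sequence,
\begin{equation}\label{gb}
\zeta\ge K^{-1},\qquad g'\le K\ \text{on }(0,1],\qquad g'\ge K^{-1}\ \text{on }[\zeta,1].
\end{equation}

\emph{Step 2: the volume $V=|\{v>0\}|$ satisfies $V\le K\int v^\gamma$.} Fix $\eta>0$ so small that $g(t)\le-\frac12A_0t^{q-1}$ on $[0,\eta]$, and that $w=\eta|y-y_0|^{p/(p-q)}$ satisfies $\Delta_pw\le\frac12A_0w^{q-1}$. If $v\le\eta$ on the unit ball centred at $y_0$, the comparison principle gives $v(y_0)\le w(y_0)=0$. By the gradient bound, $v(y_0)>0$ therefore implies $\int_{|y-y_0|<2}v^\gamma\ge K^{-1}$. Now integrate over $y_0\in\{v>0\}$.

\emph{Step 3: the test function.} Extend the inner unit normal of $\partial\Omega$ to a smooth field on $\overline\Omega$ of length at most $1$. Let $\mathbf n(y)$ be its value at $x_0+\varepsilon y$, so that the derivatives of $\mathbf n$ are $O(\varepsilon)$. For $0<\tau<1$, choose a smooth convex $\beta$ with $\beta=0$ on $(-\infty,\tau]$ and $\beta'=1$ on $[2\tau,\infty)$. Put
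\begin{gather*}
\Psi(y,z)=\beta(|z|-\mathbf n(y)\cdot z),\qquad Z=|\nabla v|-\mathbf n\cdot\nabla v,\\
\xi=\beta(Z)=\Psi(y,\nabla v),\qquad G_\tau=\{Z\ge\tau\}.
\end{gather*}
Since $Z=0$ on $\partial\Omega_\varepsilon$, the set $G_\tau$ is a compact subset of $\{y\in\Omega_\varepsilon:\nabla v\ne0\}$. So $\xi$ is an admissible test function.

By the uniform continuity of $\nabla v$, each point of $G_\tau$ is the centre of a ball contained in $G_{\tau/2}$, with radius independent of $\varepsilon$, on which $\nabla v$ is nearly constant. As $v\ge0$, it follows that $v$ is bounded below on the concentric ball of half the radius. Schauder estimates then give
$$
v\ge K_\tau^{-1},\qquad|\nabla v|\ge\tau/2,\qquad|D^2v|\le K_\tau\qquad\text{on }G_\tau.
$$
From now on $K$ is independent of $\tau$ and $\varepsilon$, and $o(\cdot)$ refers to $\varepsilon\to0$ with $\tau$ fixed.

Let $\mathbf a=\mathbf a(\nabla v)$ and $\mathcal L=-\dv(\mathbf a\nabla\,\cdot\,)-g'(v)$. Where $\nabla v\ne0$ we have $\mathcal L\,\partial_iv=0$. By the chain rule, on $G_\tau$,
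$$
\mathcal L\xi=-\mathcal D_\tau+g'(v)\big(Z\beta'(Z)-\beta(Z)\big)+O_\tau(\varepsilon),
$$
where $\mathcal D_\tau=\tr(\Psi_{zz}\,D^2v\,\mathbf a\,D^2v)\ge0$. Since $0\le Z\beta'(Z)-\beta(Z)\le2\tau$, \eqref{gb} yields $\mathcal L\xi\le-\mathcal D_\tau+K\tau+o(1)$ on $G_\tau$. Writing $Q$ for the second variation at $v$ and for its bilinear form, we obtain
$$
Q(\xi)\le(K\tau+o(1))V,\qquad Q(\xi,v)\le-\int v\mathcal D_\tau+(K\tau+o(1))V .
$$
Also $Q(v)\le KV$. The Cauchy--Schwarz inequality for the nonnegative form $Q$ gives
\begin{equation}\label{flux}
\int v\,\mathcal D_\tau\le(K\sqrt\tau+o(1))V .
\end{equation}

\emph{Step 4: $\int_{\{v>\zeta\}}|\nabla v|=o(V)$.} Let $\nu=\nabla v/|\nabla v|$ and $P=I-\nu\otimes\nu$. We have $\Psi_{zz}\ge\beta'(Z)P/|\nabla v|$. So for $\tau'\le\tau/2$ we have $|PD^2v|^2\le K_\tau v\mathcal D_{\tau'}$ on $G_\tau$, with $K_\tau$ independent of $\tau'$. Apply \eqref{flux} with $\tau'$, and let first $\varepsilon\to0$ and then $\tau'\to0$. This gives
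\begin{equation}\label{flat}
\int_{G_\tau}|PD^2v|^2=o(V).
\end{equation}

Now $D^2v=v_{\nu\nu}\,\nu\otimes\nu+O(|PD^2v|)$. Hence the following identities hold on $G_\tau$ up to errors $O_\tau(|PD^2v|+\varepsilon)$:
\begin{gather*}
(p-1)|\nabla v|^{p-2}v_{\nu\nu}=-g(v),\qquad
\dv\big(\Psi_z(y,\nabla v)\big)=v_{\nu\nu}\,\Psi_{zz}\nu\cdot\nu,\\
\mathcal D_\tau=(p-1)|\nabla v|^{p-2}v_{\nu\nu}^2\,\Psi_{zz}\nu\cdot\nu=-g(v)\dv\big(\Psi_z(y,\nabla v)\big).
\end{gather*}
On $\{v>\zeta\}$, multiply the last identity by $(v-\zeta)/g(v)$, which lies in $(0,Kv]$ by \eqref{gb}. Integrate by parts and use \eqref{flux} and \eqref{flat}:
$$
\int_{\{v>\zeta\}}\Psi_z\cdot\nabla v\le(K\sqrt\tau+o(1))V .
$$
Here $\Psi_z\cdot\nabla v=Z\beta'(Z)\ge Z-2\tau$. Moreover,
$$\int_{\{v>\zeta\}}\mathbf n\cdot\nabla v=-\int(v-\zeta)_+\dv\mathbf n=o(V).$$
Since $\tau$ is arbitrary, the claim follows.

\emph{Step 5.} By \eqref{gb}, the equation and Step 4,
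$$
\int g(v)_+^2\le K\int g(v)(v-\zeta)_+=K\int_{\{v>\zeta\}}|\nabla v|^p=o(V).
$$
Hence $\int g(v)_+=o(V)$. By \eqref{gprime},
$$
0\le Q(v)=\int_{\{v>0\}}\big[(p-1)vg(v)-v^2g'(v)\big]\le(p-q)\int g(v)_+-(\alpha-q)\int v^\gamma .
$$
Thus $\int v^\gamma=o(V)$, contrary to Step 2.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec1D}

Put $p'=p/(p-1)$, $k=1/p$ and $a=p-q$. Let $\rho_0=\rho_0(\lambda,\mu)$ be the positive zero of $F$. A solution with maximum $\rho$ satisfies $|u'|^p/p'+F(u)=F(\rho)$, so $\rho\ge\rho_0$. Moreover $f(\rho)>0$, and $u'\ne0$ where $0<u<\rho$. So on each component of $\{u>0\}$ the solution is a symmetric bump, determined by $\rho$ up to translation, of half-width
$$
T(\rho)=\int_0^\rho\big(p'(F(\rho)-F(z))\big)^{-k}dz .
$$
If $\rho>\rho_0$, the bump has nonzero slope at its ends. A solution with maximum $\rho$ then exists exactly when $T(\rho)=L$, and it is unique and positive. If $\rho=\rho_0$, the bump has zero slope at its ends. Solutions then exist exactly when $T(\rho_0)\le L$. They are the sums of non-overlapping translates of this bump, and exactly one of them is bell-shaped.

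Put $t=\log\rho$, $A=\lambda\rho^{q-p}/q$, $B=\mu\rho^{\alpha-p}/\alpha$ and $C=\rho^{\gamma-p}/\gamma$. Then
$$
T=(p')^{-k}\int_0^1h^{-k}ds,\qquad h(s)=C(1-s^\gamma)+B(1-s^\alpha)-A(1-s^q).
$$
The condition $\rho\ge\rho_0$ means $h(0)\ge0$. With subscripts denoting derivatives, we have
\begin{align}
h&=h(0)(1-s^\alpha)+A(s^q-s^\alpha)+C(s^\alpha-s^\gamma),\label{h}\\
h_t&=(\gamma-p)C(1-s^\gamma)-(p-\alpha)B(1-s^\alpha)+aA(1-s^q).\label{ht}
\end{align}

\begin{lem}\label{Tbasic}
\begin{enumerate}
\item[(i)] $T$ is continuous in $(t,\lambda,\mu)$ for $\rho\ge\rho_0$. It is analytic where $h(0)>0$, including at $\lambda=0$, and there $T_\lambda>0>T_\mu$. It tends to $0$ as $\rho\to\infty$, and also as $\mu\to\infty$.
\item[(ii)] $T_t<0$ if $(\gamma-p)C\ge(p-\alpha)B$. This includes $\mu\le0$ and all large $\rho$.
\item[(iii)] $T_t\to-\infty$ as $(t,\lambda,\mu)$ approaches a point with $\lambda>0$ and $h(0)=0$.
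\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) follows from \eqref{h} and $k\alpha<1$. Assertion (ii) follows from \eqref{ht}, which gives $h_t>0$. For (iii), at the limit point $h_t(0)=(\gamma-\alpha)C+(\alpha-q)A>0$. So nearby, $h_t\ge K^{-1}$ and $h\le h(0)+Ks^q$ on some interval $[0,s_0]$. As $q(k+1)>1$, we get $\int_0^{s_0}h^{-k-1}h_t\,ds\to+\infty$. The integral over $[s_0,1]$ stays bounded.
\end{proof}

The main step is to determine the sign of the third derivative of $T$ at a degenerate critical point.

\begin{lem}\label{key}
Let $\lambda,\mu>0$ and $\rho>\rho_0$. If $T_t=0$ and $T_{tt}\ge0$, then $h_t(0)>0$. If $T_t=T_{tt}=0$, then $T_{ttt}<0$. Finally, $T_{t\lambda}<0$ wherever $h_t(0)>0$.
\end{lem}
\begin{proof}
Put $b_1=(\alpha-q)B$, $b_2=(\gamma-q)C$, and
\begin{gather*}
j=h_t+ah=b_1(1-s^\alpha)+b_2(1-s^\gamma),\\
X=\frac jh,\qquad Y=\frac{\alpha b_1(1-s^\alpha)+\gamma b_2(1-s^\gamma)}{j}.
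\end{gather*}
The functions $X>0$ and $Y\in(\alpha,\gamma)$ extend continuously to $s\in[0,1]$. Denote their values at the endpoints by $X_0,X_1,Y_0,Y_1$.

\emph{Step 1: dependence on $s$.} The quotient $(1-s^\gamma)/(1-s^\alpha)$ increases from $1$ to $\gamma/\alpha$, and $(1-s^q)/(1-s^\alpha)$ decreases from $1$ to $q/\alpha$. Hence $Y$ is increasing, and
$$
\frac j{1-s^\alpha}\ge b_1+b_2,\qquad\frac{\alpha h}{1-s^\alpha}\le\gamma C+\alpha B-qA=b_1+b_2+qh(0),
$$
with equality in the second inequality at $s=1$. With $\theta=X_0/(X_0+q)\in(0,1)$, this and the definition of $Y$ give
\begin{equation}\label{ends}
X\ge\alpha\theta,\qquad X_1=\theta Y_0,\qquad\gamma-Y_1=\frac\alpha{Y_0}(\gamma-Y_0).
\end{equation}
Note that $h_t(0)>0\Leftrightarrow X_0>a\Leftrightarrow\theta>ka$. In that case $X>ka$ everywhere. Since $h_\lambda<0$ and $h_{t\lambda}=-ah_\lambda$, we then have
$$
T_{t\lambda}=k(p')^{-k}\int_0^1h^{-k-1}h_\lambda\,\big((k+1)X-ka\big)ds<0 .
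$$
This is the last assertion.

Next, every sublevel set of $X$ is an interval. Otherwise there are $x>0$ and $0<s_1<s_2<s_3<1$ such that
$$j-xh=c_0-xAs^q+c_1s^\alpha+c_2s^\gamma$$
is negative at $s_1,s_3$ and positive at $s_2$. This function also vanishes at $1$, so it has three positive zeros. By Descartes' rule of signs its coefficients alternate, and thus $c_0>0$. Then it has a fourth zero in $(0,s_1)$, which the same rule forbids. The term $-xAs^q$ also shows that $X$ is not constant.

\emph{Step 2: dependence on $t$.} Direct differentiation gives
\begin{gather*}
h_t=(X-a)h,\qquad j_t=(Y-p)j,\\
X_t=X(Y-q-X),\qquad Y_t=(Y-\alpha)(\gamma-Y).
\end{gather*}
Let $\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to the probability measure proportional to $h^{-k}X\,ds$. Put
\begin{gather*}
\bar X=\langle X\rangle,\qquad\bar Y=\langle Y\rangle,\qquad I=(p')^{-k}\int_0^1h^{-k}X\,ds,\\
D=Y-p-(k+1)(X-a).
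\end{gather*}
Then
\begin{equation}\label{der}
T_t=k(aT-I),\qquad I_t=I\langle D\rangle,\qquad I_{tt}=I\langle D^2+D_t\rangle .
\end{equation}
Assume $T_t=0$. Then $\langle1/X\rangle=1/a$, and so $\min X<a<\bar X$.

Suppose that $T_{tt}\ge0$, that is, $\bar Y\le p+(k+1)(\bar X-a)$. If $X_0\le a$, then $\theta\le ka$. Also $\bar X\le X_1$, because $X\le\max\{X_0,X_1\}$ by Step 1. Hence
$$
\bar X\le\theta Y_0\le ka\bar Y\le a+ka(k+1)(\bar X-a).
$$
This is impossible, since $ka(k+1)<(1-k)(1+k)<1$. The first assertion follows.

\emph{Step 3: the third derivative.} Let $T_t=T_{tt}=0$. Then $X>ka$ by Steps 1 and 2, and
\begin{equation}\label{mean}
\bar Y=p+(k+1)(\bar X-a).
\end{equation}
By \eqref{der}, $T_{ttt}=-kIS$, where $S=\langle D^2\rangle+\langle Y_t\rangle-(k+1)\langle X_t\rangle$. Using \eqref{mean}, we find
\begin{align*}
\langle D^2\rangle&=\Var Y-2(k+1)\Cov(X,Y)+(k+1)^2\Var X,\\
\langle Y_t\rangle&=(\bar Y-\alpha)(\gamma-\bar Y)-\Var Y,\\
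\langle X_t\rangle&=\Cov(X,Y)-\Var X+k\bar X(\bar X-a).
\end{align*}
Since $\langle1/X\rangle=1/a$ and $X>ka$,
$$k\bar X(\bar X-a)=\Big\langle\frac{ka}X(X-\bar X)^2\Big\rangle\le\Var X.$$
Therefore
\begin{equation}\label{S}
S\ge(\bar Y-\alpha)(\gamma-\bar Y)-3(k+1)\Cov(X,Y)+(k+1)^2\Var X .
\end{equation}

Suppose that $S\le0$. Then $\Cov(X,Y)>0$, and this forces
\begin{equation}\label{X1}
\bar X<X_1 .
\end{equation}
Indeed, otherwise $\{X\le\bar X\}$ is an interval $[s_0,1]$. Then $(X-\bar X)(Y-Y(s_0))\le0$ everywhere, so $\Cov(X,Y)\le0$.

Next, \eqref{S} and the inequality $\Var\big((k+1)X-\frac32Y\big)\ge0$ give
\begin{equation}\label{V1}
(\bar Y-\alpha)(\gamma-\bar Y)\le\tfrac94\Var Y .
\end{equation}
On the other hand, $\langle(Y-Y_0)(Y_1-Y)\rangle\ge0$ means that $\Var Y\le(\bar Y-Y_0)(Y_1-\bar Y)$. By \eqref{ends}, $Y_1-\bar Y\le(\gamma-\bar Y)(Y_0-\alpha)/Y_0$. Hence
\begin{equation}\label{V2}
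\Var Y\le(\gamma-\bar Y)\frac{(\bar Y-Y_0)(Y_0-\alpha)}{Y_0}\le(\gamma-\bar Y)\frac{(\bar Y-\alpha)^2}{4Y_0}.
\end{equation}
Combining \eqref{V1} and \eqref{V2}, and then using \eqref{mean}, $p-\alpha<a$, \eqref{X1} and \eqref{ends}, we obtain
$$
Y_0\le\tfrac9{16}(\bar Y-\alpha)<\tfrac9{16}(k+1)\bar X<\tfrac9{16}(k+1)\theta\,Y_0 .
$$
But $\theta<1$ and $\alpha\theta\le\min X<a$. So $(k+1)\theta<(1+\frac1p)\min\{1,p-1\}\le\frac32$. We arrive at $1<27/32$, a contradiction. Thus $S>0$.
\end{proof}

\begin{prop}\label{shape}
Let $\mu=1$. There is $\kappa_c>0$ with the following properties. If $\lambda\ge\kappa_c$, then $T$ is strictly decreasing. If $0<\lambda<\kappa_c$, then $T$ has exactly two critical points, a nondegenerate minimum followed by a nondegenerate maximum. The critical values $\tau_-(\lambda)<\tau_+(\lambda)$ are analytic, with $\tau_\pm'>0$. As $\lambda\uparrow\kappa_c$, they have a common limit $\tau_c$, their derivatives have a common positive limit, and $\tau_+-\tau_-\sim c(\kappa_c-\lambda)^{3/2}$ with $c>0$.
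\end{prop}
\begin{proof}
We work in the set of $(t,\lambda)$ with $\lambda>0$ and $h(0)>0$. For fixed $t$, its part where $h_t(0)>0$ is an interval of values of $\lambda$, on which $T_{t\lambda}<0$. So the zeros of $T_t$ in this part form the graph $\lambda=\ell(t)$ of an analytic function on an open subset of $\R$. The derivative $\ell'=-T_{tt}/T_{t\lambda}$ has the sign of $T_{tt}$. By Lemma \ref{key},
$$
\Gamma:=\{T_t=0,\ T_{tt}\ge0\}=\{(t,\ell(t)):\ell'(t)\ge0\},
$$
and $\ell''=-T_{ttt}/T_{t\lambda}<0$ wherever $\ell'=0$.

The set $\Gamma$ is closed in $\R^2$. Indeed, a limit point with $\lambda>0$ and $h(0)=0$ is excluded by Lemma \ref{Tbasic}(iii). At a limit point with $\lambda=0$ we would have $h_t(0)\ge0$, and hence $T_t<0$ by Lemma \ref{Tbasic}(ii).

The set $\Gamma$ is also nonempty. For a fixed small $\rho$ and $\lambda=0$ we have $h_t<0$. So $T_t>0$ at this $\rho$ for small $\lambda>0$, and the first zero of $T_t$ belongs to $\Gamma$.

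On $\Gamma$, the variable $t$ is bounded above by Lemma \ref{Tbasic}(ii). The condition $h(0)>0$ then bounds $\lambda$, and forces $\lambda\to0$ as $t\to-\infty$. Let $(t_c,\kappa_c)$ be the point of $\Gamma$ with the largest $t$. Then $\ell'(t_c)=0$, so $\ell'>0$ on a maximal interval $(t_1,t_c)$. If $t_1$ were finite, the closedness of $\Gamma$ would show that $\ell$ is defined at $t_1$, with $\ell'(t_1)=0$. This contradicts $\ell''(t_1)<0$. Hence $\Gamma$ is the graph of an increasing bijection from $(-\infty,t_c]$ onto $(0,\kappa_c]$.

Recall that $T_t<0$ near $\rho_0$ and for large $\rho$, and that $T_{tt}<0$ at every zero of $T_t$ outside $\Gamma$. For $\lambda>\kappa_c$ there is therefore no zero. For $\lambda=\kappa_c$ the only zero is $t_c$, where $T_t$ has a strict local maximum. For $\lambda<\kappa_c$ all zeros are simple and exactly one has $T_{tt}>0$, so there are exactly two.

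At the critical points $\tau_\pm'=T_\lambda>0$. Near $(t_c,\kappa_c)$, with $\sigma=t-t_c$ and $\delta=\kappa_c-\lambda$,
$$
T_t=c_1\delta-c_2\sigma^2+O(\delta^2+|\delta\sigma|+|\sigma|^3),\qquad c_1,c_2>0 .
$$
So the two zeros are $\sigma\sim\pm\sqrt{c_1\delta/c_2}$, which gives the common limits. Integrating $T_t$ between them gives the last assertion.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem \ref{thm2}.} Fix $\lambda$ and $\rho$. The values of $\mu$ with $F(\rho)\ge0$ form a closed half-line, on which $T$ strictly decreases to $0$. So there is exactly one $\mu=M_\lambda(\rho)$ for which either $F(\rho)>0$ and $T=L$, or $F(\rho)=0$ and $T\le L$. For any $\mu$,
\begin{align*}
M_\lambda(\rho)<\mu\ &\Leftrightarrow\ \rho>\rho_0\text{ and }T(\rho)<L,\\
M_\lambda(\rho)>\mu\ &\Leftrightarrow\ \rho<\rho_0,\text{ or }\rho\ge\rho_0\text{ and }T(\rho)>L .
\end{align*}
Both conditions are open in $\rho$, so $M_\lambda$ is continuous. They also give its limits at $0$ and $\infty$. Since $T$ decreases near $\rho_0$, they show that $M_\lambda$ has a local minimum (maximum) at $\rho$ with value $\mu$ exactly when $T$ has an interior local minimum (maximum) at $\rho$ with value $L$. By Lemma \ref{Tbasic}(ii), this requires $\mu>0$.

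$(1^o)$, $(2^o)$. For $\mu>0$ we have the scaling law
$$
T(\rho;\lambda,\mu)=\mu^{-d}\,T\big(\rho\mu^{-\frac1{\gamma-\alpha}};\kappa,1\big),\qquad\kappa=\lambda\mu^{-e},
$$
where $d=\frac{\gamma-p}{p(\gamma-\alpha)}$ and $e=\frac{\gamma-q}{\gamma-\alpha}$. By Proposition \ref{shape}, the local minima and maxima of the functions $M_\lambda$ therefore correspond to the two curves
$$
\mu=\big(\tau_\mp(\kappa)/L\big)^{1/d},\qquad\lambda=\kappa\mu^e,\qquad0<\kappa<\kappa_c .
$$
Along each curve, $\mu$ and $\lambda$ have positive derivatives in $\kappa$, and $\lambda$ runs from $0$ to
$$\lambda^c:=\kappa_c(\tau_c/L)^{e/d}.$$
So the curves are graphs of increasing analytic functions $\mu^*_\lambda$ and $\mu^{**}_\lambda$ on $(0,\lambda^c)$. Hence $M_\lambda$ has no local extremum if $\lambda\ge\lambda^c$, and exactly one of each kind if $\lambda<\lambda^c$. In view of its limits, this proves $(1^o)$.

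The map $(\kappa,\tau)\mapsto(\lambda,\mu)$ is a diffeomorphism, and $d\lambda/d\kappa$ has the same positive limit on both curves as $\kappa\uparrow\kappa_c$. So $(2^o)$ follows from the last assertion of Proposition \ref{shape}.

$(3^o)$. Let $v\in\W$ and $\rho=\max|v|>\rho_0$. By Young's inequality,
$$
\tfrac1p|v'|^p+F(\rho)-F(|v|)\ge|v'|\big(p'(F(\rho)-F(|v|))\big)^{1/p'}.
$$
Integrating, we get $\Phi(v)\ge2G(\rho)$, where
$$
G(\rho)=\int_0^\rho\big(p'(F(\rho)-F(z))\big)^{1/p'}dz-LF(\rho).
$$
Equality holds if $v$ is a solution. Now $G'(\rho)=f(\rho)(T(\rho)-L)$. If $\mu^*_\lambda<\mu<\mu^{**}_\lambda$, this changes from negative to positive at $\rho=\max u^2$. Since $\W$ embeds in $C[-L,L]$, the solution $u^2$ is stable.

Conversely, let $u$ be stable. If $\max u=\rho_0$, then one bump of $u$ is a stable solution on its own interval. No other solution on that interval lies below it, contrary to Theorem \ref{thm1}$(1^o)$. So $\max u>\rho_0$, and $u$ is the only solution with this maximum. Theorem \ref{thm1}$(1^o)$ then gives solutions with smaller and with larger maximum. Thus $\mu^*_\lambda<\mu<\mu^{**}_\lambda$ and $u=u^2$. This proves $(3^o)$. The inequality $\lambda^c>\lambda^e$ now follows from Theorem \ref{thm1}$(2^o)$.

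$(4^o)$. The maxima of $u^2$ and $u^3$ exceed $\rho_0$, so these solutions are positive. For $\mu=\mu^*_\lambda$ we have $T(\rho_0)>L$. This persists for nearby $\mu$, and then $u^1$ is positive. Finally, $\rho_0^{\alpha-q}\le\alpha\lambda/(q\mu)$, so \eqref{h} gives
$$
T(\rho_0)\le KA^{-k}\le K\big(\mu^{-1}\lambda^{\frac{p-\alpha}{p-q}}\big)^{\frac{p-q}{p(\alpha-q)}} .
$$
When the right-hand side is less than $L$, the solution $u^1$ has compact support. \qed

\section{Proof of Theorem \ref{thm3}}

\noindent\emph{Proof of $(1^o)$.} We attach small balls by thin tubes, in the manner of Dancer \cite{Dan}. Fix $\lambda>0$. All sets below lie in one fixed large ball, and functions are extended by zero.

Let $D$ be a smooth bounded open set. By a \emph{trap} for $(D,\mu)$ we mean a bounded open set $O\subset L^\gamma(\R^N)\setminus\{0\}$, invariant under $u\mapsto|u|$, such that
$$
\inf_{O\cap\W(D)}\Phi<\inf_{\partial O\cap\W(D)}\Phi .
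$$
The functional $\Phi$ is coercive on $\overline O\cap\W(D)$, and the embedding into $L^\gamma$ is compact. So a trap contains a stable solution.

Let $\Omega_j\supset D$ be smooth domains with $|\Omega_j\setminus D|\to0$. A bounded sequence $u_j\in\W(\Omega_j)$ has a subsequence converging weakly, and strongly in $L^\gamma$. The limit vanishes a.e. outside $D$, so it belongs to $\W(D)$. This has two consequences.

(a) \emph{A trap for $(D,\mu)$ is a trap for $(\Omega_j,\mu)$ when $j$ is large.} Indeed, the infimum over $O$ does not increase. By lower semicontinuity, the lower limit of the infima over $\partial O$ is at least the value for $D$.

(b) \emph{If $D$ admits no semistable solution for a given $\mu$, then neither does $\Omega_j$ when $j$ is large.} Otherwise take semistable solutions $u_j$. They are bounded in $W^{1,p}$ by Lemma \ref{lower}, and hence in $L^\infty$. By \eqref{zero}, $\|u_j\|^p\le K\|u_j\|_\gamma^\gamma$, so a limit $u$ is nonzero. Interior estimates give convergence in $C^1_{loc}(D)$, so $u$ is a solution in $D$. By this convergence and \eqref{Qu}, $Q_{u_j}(cu_j+\varphi)\to Q_u(cu+\varphi)$ for all $c\in\R$ and $\varphi\in C^1_c(\{x\in D:\nabla u\ne0\})$. So $u$ is semistable, a contradiction.

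We now construct by induction a domain and numbers $\nu_1<\mu_1<\dots<\nu_l<\mu_l$ such that there is a trap at each $\mu_i$ and no semistable solution at any $\nu_i$. This proves $(1^o)$. For $l=0$ take a ball. Given $\Omega$ for $l-1$, use Proposition \ref{bounded} to choose $\nu_l$ larger than all previous numbers.

Let $B_r$ be a ball of radius $r$ whose closure is disjoint from $\overline\Omega$. With $\sigma=r^{-p/(\gamma-p)}$ and the origin at its centre, the substitution $u(x)=\sigma w(x/r)$ turns the problem in $B_r$ into the problem in the unit ball with parameters $(\lambda\sigma^{q-\gamma},\mu\sigma^{\alpha-\gamma})$. In the unit ball, for a fixed small $\mu_0>0$, the functional $\Phi_{0,\mu_0}$ is nonnegative on some sphere of $L^\gamma$ and negative somewhere inside it. The same holds for $\Phi_{\lambda',\mu_0}$ with $\lambda'>0$ small.

Put $\mu_l=\mu_0\sigma^{\gamma-\alpha}$, with $r$ small. Then $\mu_l>\nu_l$. By the above and \eqref{zero}, there are $0<s_1<s_2$ such that, on $\W(B_r)$, the functional $\Phi_{\lambda,\mu_l}$ is nonnegative when $\|u\|_\gamma\in\{s_1,s_2\}$ and negative somewhere in between. By \eqref{zero} again, for small $\delta$ the set
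$$
O=\{u:\ s_1<\|u\|_{L^\gamma(B_r)}<s_2,\ \ \|u\|_{L^\gamma(\R^N\setminus B_r)}<\delta\}
$$
is a trap for $(\Omega\cup B_r,\mu_l)$.

Choose $r$ so small that, by (a) and (b), the properties at $\nu_1,\mu_1,\dots,\nu_l$ hold in every smooth domain $\Omega'\supset\Omega$ with $|\Omega'\setminus\Omega|\le2|B_r|$. Then join $B_r$ to $\Omega$ by a tube of volume less than $|B_r|$, so that the result is smooth and diffeomorphic to a ball. By (a), applied to $D=\Omega\cup B_r$, the trap at $\mu_l$ survives if the tube is thin enough. \qed

\medskip
\noindent\emph{Proof of $(2^o)$.} Let $u_\rho$ solve $(ru')'=-rf(u)$, $u(0)=\rho$, $u'(0)=0$, up to its first zero. Given $L>0$, let $\mathcal O$ be the open set of $\rho>0$ for which this zero is less than $L$ and $u_\rho'<0$ there.

The energy $\frac12u'^2+F(u)$ is nonincreasing. So for $\rho\in\mathcal O$ we have $F(u_\rho)>0$ at every critical point. All critical points are then strict maxima, and $u_\rho$ is decreasing. If $\rho>0$ is a boundary point of $\mathcal O$, then $u_\rho$ is nonincreasing, and it vanishes either at $L$, or earlier with zero slope. Extended by zero, it solves \eqref{p} in the disc of radius $L$. It therefore suffices to find six increasing values of $\rho$ lying alternately outside and inside $\mathcal O$.

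Define $w_\rho$ in the same way, with $f$ replaced by $f_0(t)=t^{\alpha-1}-\lambda t^{q-1}$. For $\lambda=0$ its first zero is simple and proportional to $\rho^{(2-\alpha)/2}$. So we can fix $L$, and then a small $\lambda>0$, such that $w_{1/4}$ has a simple zero before $L$, $w_{1/2}>0$ on $[0,L]$, and the positive zero $\zeta$ of $f_0$ is less than $1/4$. Since $w_\zeta\equiv\zeta$, for large $\gamma$ we have
$$\zeta\notin\mathcal O,\qquad\tfrac14\in\mathcal O,\qquad\tfrac12\notin\mathcal O.$$

Let $\frac12\le\rho\le2$, $u=u_\rho$, $m(r)=-ru'(r)$ and $r_0=1/\gamma$. Constants below do not depend on $\gamma$ or $\rho$. We have $u\le2$, $f(u)\ge-K$ and $-K\le F(u)\le\frac2\gamma f(u)+K$. Integrating $m'=rf(u)$ and $(\frac12m^2+r^2F(u))'=2rF(u)$, we get
$$
m\ge-Kr^2,\qquad\tfrac12m^2\le\tfrac4\gamma m+Kr^2 .
$$
So $|m(r_0)|\le K/\gamma$ if $u>0$ on $[0,r_0]$. For $r\ge r_0$,
$$
u(r)=u(r_0)-m(r_0)\log\frac r{r_0}-\int_{r_0}^rf(u(s))\,s\log\frac rs\,ds .
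$$
Hence, if $u(r_0)\to\omega\in[\zeta,\frac12]$ as $\gamma\to\infty$, then $u\to w_\omega$ in $C^1$ on compact sets between $0$ and the first zero of $w_\omega$.

For $\rho=2$ we use the usual rescaling for large exponents \cite{AG}: $u(\varepsilon y)=2(1+v(y)/\gamma)$, with $\varepsilon^{-2}=\gamma2^{\gamma-2}$. As $\gamma\to\infty$, the function $v$ converges in $C^1_{loc}$ to the solution $-2\log(1+y^2/8)$ of $-\Delta v=e^v$. So $m(\varepsilon y_0)\ge7/\gamma$ for a fixed large $y_0$. Then $m\ge6/\gamma$ on $[\varepsilon y_0,r_0]$, as long as $u>0$. Since
$$
2-\frac6\gamma\log\frac{r_0}{\varepsilon y_0}\to2-3\log2<0,
$$
the function $u_2$ has a simple zero before $r_0$. Thus $2\in\mathcal O$.

Let $\omega(\rho)=\min_{[0,r_0]}u_\rho$, with $\omega(\rho)=0$ if $u_\rho$ vanishes earlier. This function is continuous. Where it is positive, it differs from $u_\rho(r_0)$ by $O(r_0^2)$, because $m\ge-Kr^2$. Moreover $\omega(\frac12)\to\frac12$ and $\omega(2)=0$. So there are $\frac12<\rho_1<\rho_2<2$ with $\omega(\rho_1)=\frac14$ and $\omega(\rho_2)=\zeta$. For large $\gamma$, the convergence above gives $\rho_1\in\mathcal O$ and $\rho_2\notin\mathcal O$. The required six values are $\zeta,\frac14,\frac12,\rho_1,\rho_2,2$. \qed

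\end{document}
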